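\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GK}}
\newcommand{\bK}{\overline{K}}
\newcommand{\bA}{\overline{A}}

\begin{document}

\title{Dixmier's Problem 6 by Descent on Eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a filtered algebra over a field of characteristic zero such that
$\gr B$ is a commutative domain. Bavula proved that $\ad f(a)$ has no nonzero
eigenvalue when $a\in B$ and $f$ is a polynomial of degree $>1$, and he deduced
a solution of Dixmier's sixth problem on the Weyl algebra. We prove his theorem
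by one step of descent: if $b$ is an eigenvector with nonzero eigenvalue, then
$[a,b]$ is another one, of smaller degree. The same computation solves
Dixmier's problem in every such algebra $B$, with no use of the structure
theory of the Weyl algebra.

We also reduce Bavula's other main theorem, on centralizers in algebras of
Gelfand-Kirillov dimension $<3$, to the linear independence of generalized
eigenvectors. Both theorems are proved in full generality.
\end{abstract}


\section{Introduction}

Throughout, $K$ denotes a field of characteristic zero, $K^*:=K\setminus\{0\}$,
and $\bK$ is an algebraic closure of $K$. Algebras are associative and unital.
The centre of a $K$-algebra $A$ is $Z(A)$, and we regard $A$ as a subring of
$\bA:=\bK\otimes_K A$.

Dixmier \cite{Dix} sorted the non-scalar elements $a$ of the {\em first Weyl
algebra} $A_1=K\langle x,\partial\,|\,\partial x-x\partial=1\rangle$ into five
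types, according to the behaviour of the inner derivation
$\ad a:b\mapsto [a,b]$. We recall the types for an arbitrary algebra $A$,
following Bavula \cite{Bav}. For $a\in A$, let $F(a)$ be the set of elements
killed by $P(\ad a)$ for some nonzero $P\in K[t]$. Requiring $P$ to be $t$, a
power of $t$, or a polynomial without multiple roots gives, respectively, the
{\em centralizer} $C(a)$, the {\em nil-algebra} $N(a)$, and the {\em eigenvalue
algebra} $D(a)$. So $D(a)$ consists of the elements of $A$ that are sums of
eigenvectors of $\ad a$ in $\bA$, and $N(a)\cap D(a)=C(a)$. We write $C(a,A)$,
etc., when the algebra has to be named. A non-central element $a$ belongs to
\begin{enumerate}
\item $\Delta_1(A)$ ({\em strongly nilpotent}) if $N(a)=A$ and $D(a)=C(a)$;
\item $\Delta_2(A)$ ({\em weakly nilpotent}) if $C(a)\neq N(a)\neq A$ and
$D(a)=C(a)$;
\item $\Delta_3(A)$ ({\em strongly semi-simple}) if $N(a)=C(a)$ and $D(a)=A$;
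\item $\Delta_4(A)$ ({\em weakly semi-simple}) if
$N(a)=C(a)\neq D(a)=F(a)\neq A$;
\item $\Delta_5(A)$ ({\em generic}) if $N(a)=D(a)=C(a)$.
\end{enumerate}

{\sc Definition}. The algebra $A$ admits the {\bf Dixmier partition} if these
five sets cover $A\setminus Z(A)$.

\medskip

{\bf Dixmier's problem 6}, \cite{Dix}: {\em is every non-scalar polynomial in
a generic element of $A_1$ again generic?}

\medskip

Joseph \cite{Jos} showed that the answer is yes, by means of a polarization
theorem for $A_1$. Bavula \cite{Bav} found a much shorter solution (see also
the companion paper \cite{Bav2}). It rests on the following theorem.

\begin{theorem}\label{main}
{\rm (\cite{Bav}, Theorem 1.1.)} Let $B=\bigcup_{i\geq 0}B_i$ be a filtered
$K$-algebra for which $\gr B$ is a commutative domain. If $a\in B$ and
$f\in K[t]$ has degree $>1$, then $\ad f(a)$ has no nonzero eigenvalue on $B$.
\end{theorem}

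The proof in \cite{Bav} expands $[f(a),b]$ by Taylor's formula and substitutes
the eigenvalue equation into itself $s$ times. It then locates the leading term
of the resulting $s$-fold sum and lets $s$ grow. Our proof (Section
\ref{eigen}) needs neither the expansion nor the iteration. The point is that
$\ad a$ preserves the eigenspaces of $\ad f(a)$, and strictly lowers degrees on
those with nonzero eigenvalue. An eigenvector of least degree therefore cannot
exist. The one computation involved also gives a sharper statement.

\begin{theorem}\label{sharp}
Let $B$, $a$ and $f$ be as in Theorem \ref{main}.
\begin{enumerate}
\item $F(f(a))=N(f(a))$, and hence $D(f(a))=C(f(a))$.
\item If $a\notin B_0$, then $C(f(a))=C(a)$ and $N(f(a))=N(a)$.
\end{enumerate}
\end{theorem}

{\bf Solution of Dixmier's problem 6}. Filter $A_1$ by total degree in $x$ and
$\partial$. The degree zero part is $K$, and $\gr A_1$ is a polynomial algebra.
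Let $a$ be generic. The case $\deg f=1$ is trivial. If $\deg f>1$, Theorem
\ref{sharp} gives
$$D(f(a))=C(f(a))=C(a)=N(a)=N(f(a)),$$
so $f(a)$ is generic. $\Box$

\medskip

The solution in \cite{Bav} needs two results of Dixmier besides Theorem
\ref{main}: the partition of $A_1$, and \cite{Dix}, 10.3, on nilpotent
elements. Neither is used above. For this reason the argument applies to every
algebra $B$ as in Theorem \ref{main} (Corollary \ref{types}).

The other main theorem of \cite{Bav} compares the types of arbitrary commuting
elements. It uses two more notions from that paper.

\medskip

{\sc Definition}. Let $A$ be noncommutative. It satisfies the {\bf commutative
centralizer condition} ({\em ccc}) if $C(a)$ is commutative whenever
$a\notin Z(A)$. An algebra admitting the Dixmier partition satisfies the
{\bf homogeneous centralizer condition} ({\em hcc}) if, whenever
$a\notin Z(A)$, one of the following holds for $S:=C(a)\setminus Z(A)$:
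\begin{enumerate}
\item $S$ lies in one of the sets $\Delta_1(A)$, $\Delta_2(A)$, $\Delta_5(A)$;
\item for some $h\in S$, the set $K^*h+Z(A)$ lies in $\Delta_3(A)$ or in
$\Delta_4(A)$, and the rest of $S$ lies in $\Delta_5(A)$.
\end{enumerate}

\begin{theorem}\label{hcc}
{\rm (\cite{Bav}, Theorem 1.3.)} Let $\Gamma$ be a division algebra over $\bK$
satisfying the ccc. Let $A$ be a noncommutative $K$-algebra of Gelfand-Kirillov
dimension $\GK(A)<3$ such that $\bA$ is a $\bK$-subalgebra of $\Gamma$. Then
$A$ satisfies the ccc, admits the Dixmier partition, and satisfies the hcc.
\end{theorem}

The hard step in \cite{Bav} is Proposition 4.4. It shows that certain monomials
$q^ip^j$ are independent over a centralizer, by minimizing first the degree and
then the support of a relation. We observe instead that $\ad a$ is a linear
operator over the {\em field} $C(a,\Gamma)$, and that over this field the
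monomials $q^ip^j$ are eigenvectors. Their independence is then ordinary linear
algebra, and a single lemma gives both the partition and the hcc (Sections
\ref{partition} and \ref{homogeneous}).

\medskip

{\em Earlier work.} The proofs in \cite{Bav} are the simplest earlier ones known
to us, and we owe several ingredients to that paper. The degree of $[f(a),b]$
can be read off from its formula (1), and the growth of degrees in our proof of
Theorem \ref{sharp} corresponds to its formula (4). The plan of contradicting
$\GK(A)<3$ by monomials in three elements is also taken from \cite{Bav}.
Proposition \ref{alternative} and Lemma \ref{nil} follow arguments of Dixmier
\cite{Dix} as adapted in \cite{Bav}, Section 3 and Proposition 4.5. The last
step of Proposition \ref{semisimple} is \cite{Bav}, Lemma 4.3. The telescoping
identity (\ref{factor}) is classical; it is applied to $\ad$-nilpotence in
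\cite{Mas}, Lemma 1, for example. Our use of eigenvectors over a field is in the
spirit of Dedekind's lemma on the independence of automorphisms. The proofs of
the three theorems quote no result from these sources.


\section{The Inner Derivation $\ad f(a)$, $\deg f>1$, Has No Nonzero
Eigenvalue}\label{eigen}

Put $B_{-1}:=0$. A nonzero element $b\in B_i\setminus B_{i-1}$ has {\em degree}
$\deg b:=i$ and {\em symbol} $\sigma(b):=b+B_{i-1}\in\gr B$. As $\gr B$ is a
domain, degrees add and symbols multiply in products.

\medskip

{\bf Proof of Theorem \ref{main}}.

If $a\in B_0$, then $f(a)\in B_0$, and $[f(a),B_i]\subseteq B_{i-1}$ because
$\gr B$ is commutative. So $\ad f(a)$ is locally nilpotent and we are done.

Let $\deg a>0$, and write $f=\sum_{k=0}^n\alpha_kt^k$ with $\alpha_n\neq 0$.
Since $[a^k,b]=\sum_{i+j=k-1}a^i[a,b]a^j$, we have
\begin{equation}\label{factor}
[f(a),b]=G([a,b]),\quad\text{where}\quad
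G(c):=\sum_{k=1}^n\alpha_k\sum_{i+j=k-1}a^ica^j.
\end{equation}
For $c\neq 0$, the $n$ terms of $G(c)$ with $k=n$ all have the symbol
$\alpha_n\sigma(a)^{n-1}\sigma(c)$, and the other terms have smaller degree.
Since $n\neq 0$ in $K$ and $n>1$,
\begin{equation}\label{raise}
\deg G(c)=\deg c+(n-1)\deg a>\deg c.
\end{equation}

Suppose that $\lambda\neq 0$ is an eigenvalue of $\ad f(a)$. Choose a
$\lambda$-eigenvector $b$ of least degree, and put $c:=[a,b]$. By
(\ref{factor}), $G(c)=\lambda b$. Hence $c\neq 0$ and, by (\ref{raise}),
$\deg c<\deg b$. But $\ad a$ commutes with $\ad f(a)$, so $c$ is a
$\lambda$-eigenvector too. This contradicts the choice of $b$. $\Box$

\medskip

{\it Remark}. For $\deg a>0$ we used only that $\gr B$ is a domain in which
$\sigma(a)$ is central. So the same lines prove \cite{Bav}, Theorem 2.1: {\em if
$\gr B$ is a domain, $[B_i,B_j]\subseteq B_{i+j-1}$ for $i+j>0$, $\deg f>1$, and
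$\ad f(a)$ has a nonzero eigenvalue, then $a\in B_0$.}

\medskip

{\bf Proof of Theorem \ref{sharp}}.

If $a\in B_0$, we have seen that $N(f(a))=B$, which gives statement 1. Let
$\deg a>0$. The map $G$ commutes with $\ad a$, so (\ref{factor}) gives
$$(\ad f(a))^s=G^s(\ad a)^s\quad\text{for all } s\geq 1.$$
By (\ref{raise}), $G$ is injective, and statement 2 follows. By (\ref{raise})
again, $(\ad f(a))^s(b)$ is either zero or of degree at least $s$. If
$b\in F(f(a))$, these elements lie in one finite dimensional space, so their
degrees are bounded. They must therefore vanish for large $s$, that is,
$b\in N(f(a))$. Finally, $D(f(a))\subseteq F(f(a))=N(f(a))$ gives
$D(f(a))=C(f(a))$. $\Box$

\begin{corollary}\label{types}
Let $B$, $a$ and $f$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If $a\in\Delta_i(B)$ with $i=1,2$, and $f(a)\notin Z(B)$, then
$f(a)\in\Delta_i(B)$.
\item If $a\in\Delta_i(B)$ with $i=3,4,5$, then $f(a)\in\Delta_5(B)$.
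\end{enumerate}
\end{corollary}

{\it Proof}. If $a\in B_0$, then $N(a)=N(f(a))=B$, so each of $a$ and $f(a)$ is
central or strongly nilpotent. Otherwise, by Theorem \ref{sharp}, $a$ and $f(a)$
have the same centralizer and the same nil-algebra, and $D(f(a))=C(f(a))$. Both
statements now follow from the definition of the types. $\Box$

\medskip

In \cite{Bav}, Theorem 4.6, this is proved under three further hypotheses:
$K=\bK$, the ccc, and the Dixmier partition.

\medskip

{\it Examples}. Theorems \ref{main} and \ref{sharp} and Corollary \ref{types}
apply to all the Weyl algebras $A_n$ and to enveloping algebras of Lie algebras,
with their standard filtrations. They also apply to the ring of differential
operators on a smooth irreducible affine variety, whose associated graded
algebra for the order filtration is a commutative domain (\cite{MR}, 15.4.7 and
15.5.6). This recovers \cite{Bav}, Theorem 1.2.


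\section{Gelfand-Kirillov Dimension $<3$ and the Dixmier
Partition}\label{partition}

From now on, $A\subseteq\bA\subseteq\Gamma$ are as in Theorem \ref{hcc}. A
non-central element of $A$ or of $\bA$ is non-central in $\Gamma$, so both
algebras inherit the ccc.

Extension of scalars causes no trouble. The Gelfand-Kirillov dimension of $\bA$
over $\bK$ is $\GK(A)$, since each finite dimensional subspace of $\bA$ lies in
$\bK\otimes V$ for some finite dimensional $V\subseteq A$. Also, every nonzero
polynomial over $\bK$ divides a nonzero polynomial over $K$, and the latter can
be taken without multiple roots if the former has none. Taking kernels commutes
with extension of scalars, so
\begin{equation}\label{extension}
X(a,\bA)=\bK\otimes X(a,A)\quad\text{for } a\in A \text{ and } X=C,N,D,F.
\end{equation}

Fix a non-central element $a\in\bA$, and put $\delta:=\ad a$ and
$E:=C(a,\Gamma)$. By the ccc, the division ring $E$ is a field. Regard $\Gamma$
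as a left vector space over $E$. Then $\delta$ is $E$-linear.

\medskip

{\sc Definition}. An element $x\in\Gamma$ has {\em weight} $(\nu,r)$, where
$\nu\in E$ and $r\geq 0$, if $(\delta-\nu)^rx\neq 0$ and
$(\delta-\nu)^{r+1}x=0$.

\medskip

Elements with pairwise distinct weights are linearly independent over $E$.
Indeed, the sum of the generalized eigenspaces of $\delta$ is direct, so we may
assume that a given relation involves only one $\nu$. Applying $(\delta-\nu)^r$,
with the largest $r$ that occurs in it, leaves a single nonzero term.

\begin{lemma}\label{growth}
Let $u,p\in\bA$, and suppose that each monomial $u^ip^j$, $i,j\geq 0$, has a
weight. Then two different pairs $(i,j)$ give the same weight.
\end{lemma}

{\it Proof}. If not, the monomials are independent over $E$. The element
$a\in E$ is not in $\bK$, so it is transcendental over $\bK$. Hence the elements
$a^ku^ip^j$ are independent over $\bK$. For $V:=\bK+\bK a+\bK u+\bK p$ we get
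$\dim_{\bK}V^n\geq\binom{n+3}{3}$ for all $n$, contrary to $\GK(A)<3$. $\Box$

\begin{proposition}\label{alternative}
If $\delta$ has a nonzero eigenvalue on $\bA$, then $F(a,\bA)=D(a,\bA)$.
Otherwise $F(a,\bA)=N(a,\bA)$.
\end{proposition}

{\it Proof}. The space $F(a,\bA)$ is the sum of the generalized eigenspaces of
$\delta$ on the $\bK$-space $\bA$. This gives the second statement. For the
first, let $p\in\bA$ have weight $(\lambda,0)$ with $\lambda\in\bK^*$. If
$F(a,\bA)\neq D(a,\bA)$, then some $u\in\bA$ has weight $(\mu,1)$ with
$\mu\in\bK$.

Weights whose first entry lies in $\bK$ add under multiplication. To see this,
let $x$ and $y$ have such weights $(\nu,r)$ and $(\nu',r')$. In Leibniz's
formula
$$(\delta-\nu-\nu')^s(xy)=\sum_{k=0}^s\binom{s}{k}
(\delta-\nu)^k(x)\,(\delta-\nu')^{s-k}(y),$$
exactly one term is nonzero for $s=r+r'$, and none is for $s=r+r'+1$.

So $u^ip^j$ has weight $(i\mu+j\lambda,i)$. These weights are pairwise distinct,
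which contradicts Lemma \ref{growth}. $\Box$

\begin{corollary}\label{dixmier}
The algebra $A$ admits the Dixmier partition. An element of $A$ is semi-simple
if and only if its inner derivation has a nonzero eigenvalue on $\bA$.
\end{corollary}

{\it Proof}. Let $a\in A\setminus Z(A)$, and apply Proposition
\ref{alternative} and (\ref{extension}). If there is a nonzero eigenvalue, then
$F(a)=D(a)\neq C(a)$, so $N(a)=C(a)$ and $a$ has type $3$ or $4$. If there is
none, then $F(a)=N(a)$, so $D(a)=C(a)$ and $a$ has type $1$, $2$ or $5$. $\Box$


\section{Commuting Elements and the Homogeneous Centralizer
Condition}\label{homogeneous}

\begin{lemma}\label{nil}
If $a,b\in A\setminus Z(A)$ commute, then $C(a)=C(b)$ and $N(a)=N(b)$.
\end{lemma}

{\it Proof}. The commutative algebra $C(a)$ contains $b$, so
$C(a)\subseteq C(b)$, and equality holds by symmetry. Thus $\ad a$ and $\ad b$
commute and have the same kernel. In an equation $(\ad a)^s(x)=0$ we may
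therefore replace the factors $\ad a$ by $\ad b$ one at a time, and conversely.
$\Box$

\begin{proposition}\label{semisimple}
Let $a,b\in\bA$ commute, and suppose that both $\ad a$ and $\ad b$ have a
nonzero eigenvalue on $\bA$. Then $b\in\bK^*a+Z(\bA)$.
\end{proposition}

{\it Proof}. Let $[a,p]=\lambda p$ and $[b,q]=\mu q$, where $p,q\in\bA$ and
$\lambda,\mu\in\bK$ are nonzero. Then $a$ and $b$ are non-central, and we use
the notation $\delta$, $E$ of Section \ref{partition}. Put
$a_i:=q^iaq^{-i}\in\Gamma$. This element commutes with $q^ibq^{-i}=b-i\mu$. So
$a$ and $a_i$ both lie in the commutative algebra $C(b,\Gamma)$, whence
$a_i\in E$. Now
\begin{equation}\label{monomials}
\delta(q^ip^j)=(a-a_i+j\lambda)\,q^ip^j,
\end{equation}
that is, $q^ip^j$ has weight $(a-a_i+j\lambda,0)$.

By Lemma \ref{growth}, $a_i-j\lambda=a_k-l\lambda$ for some
$(i,j)\neq(k,l)$. Necessarily $i\neq k$, say $m:=i-k>0$. Conjugating by
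$q^{-k}$ shows that $\gamma:=a-a_m=(l-j)\lambda$ is a scalar. Hence, by
(\ref{monomials}),
$$[a,q^m]=\gamma q^m,\quad\text{while}\quad [b,q^m]=m\mu q^m\neq 0.$$
The element $z:=m\mu a-\gamma b$ commutes with $b$ and with $q^m$, and these two
do not commute with each other. By the ccc, $z\in Z(\bA)$. Since $a$ is not
central, $\gamma\neq 0$, and $b=\gamma^{-1}(m\mu a-z)$. $\Box$

\medskip

{\bf Proof of Theorem \ref{hcc}}.

The ccc and the Dixmier partition were obtained in Section \ref{partition}. Let
$a\in A\setminus Z(A)$ and $S:=C(a)\setminus Z(A)$. By Lemma \ref{nil}, every
element of $S$ has centralizer $C(a)$ and nil-algebra $N(a)$. So
$S\subseteq\Delta_1(A)$ if $N(a)=A$, and $S\subseteq\Delta_2(A)$ if
$C(a)\neq N(a)\neq A$. If $N(a)=C(a)$, each element of $S$ is generic or
semi-simple.

It remains to treat the case where some $h\in S$ is semi-simple. The elements of
$K^*h+Z(A)$ have the same type as $h$, because their inner derivations are
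nonzero scalar multiples of $\ad h$. Conversely, let $b\in S$ be semi-simple.
By Corollary \ref{dixmier} and Proposition \ref{semisimple}, $b=\alpha h+z$ with
$\alpha\in\bK^*$ and $z\in Z(\bA)$. Take $x\in A$ with $[h,x]\neq 0$. Both
$[h,x]$ and $\alpha[h,x]=[b,x]$ lie in $A$, so $\alpha\in K^*$. Then
$z\in A\cap Z(\bA)=Z(A)$. Thus $K^*h+Z(A)$ is exactly the set of semi-simple
elements of $S$, and the hcc holds. $\Box$


\begin{thebibliography}{9}

\bibitem{Bav} V. V. Bavula, Dixmier's Problem 6 for the Weyl algebra (the
generic type problem), {\it Comm. Algebra} {\bf 34} (2006), 1381--1406;
arXiv:math/0402244. Statements and formulas are cited from the arXiv version.

\bibitem{Bav2} V. V. Bavula, Dixmier's Problem 6 for somewhat commutative
algebras and Dixmier's Problem 3 for the ring of differential operators on a
smooth irreducible affine curve, {\it J. Algebra Appl.} {\bf 4} (2005),
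577--586.

\bibitem{Dix} J. Dixmier, Sur les alg\`{e}bres de Weyl, {\it Bull. Soc. Math.
France} {\bf 96} (1968), 209--242.

\bibitem{Jos} A. Joseph, The Weyl algebra---semisimple and nilpotent elements,
{\it Amer. J. Math.} {\bf 97} (1975), 597--615.

\bibitem{Mas} T. Maszczyk, An infinitesimal-birational duality through
differential operators, arXiv:math/0511720.

\bibitem{MR} J. C. McConnell and J. C. Robson, {\em Noncommutative Noetherian
rings}, revised edition, Graduate Studies in Mathematics 30, American
Mathematical Society, Providence, RI, 2001.

\end{thebibliography}
\end{document}
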